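\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exem}[subsection]{Example}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sI}{\mathscr I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fa}{\mathfrak a}
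\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Volume preserving birational maps in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that volume preserving birational maps from a smooth rationally
connected log Calabi--Yau pair deform, in every dimension, as long as the
boundary is kept fixed. Log rationality is therefore a deformation
invariant of such families. For threefolds the boundary may move, and the
log rational fibers form a union of its Noether--Lefschetz loci.

\smallskip\noindent\textsc{Résumé.}
Nous montrons que les applications birationnelles préservant le volume
issues d'une paire de Calabi--Yau lisse et rationnellement connexe se
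déforment dès que le bord reste fixe. La log-rationalité est donc un
invariant de ces familles. En dimension trois, le bord peut varier, et les
fibres log-rationnelles forment une réunion de ses lieux de
Noether--Lefschetz.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a smooth projective family of complex varieties, rationality passes
from the very general fiber to every fiber \citep{KT}. It does not pass
in the other direction: a special fiber may be rational while the very
general one is not \citep*{HPT}.

\citet*{CKT} extended the specialization theorem to varieties carrying a
volume form with logarithmic poles. The main examples are the
\emph{Calabi--Yau pairs} $(X,\omega)$, for which $\omega$ has no zeros;
its polar divisor is called the \emph{boundary}. Such a pair is
\emph{log rational}, or has a toric model, if
\[ \C(X)=\C(x_1,\dots,x_n)\quad\text{and}\quad
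 \omega=c\,\dlog x_1\wedge\dots\wedge\dlog x_n,\qquad c\in\C^\times. \]
In their Burnside ring, this reads $[X,c^{-1}\omega]=\mathbf T^n$.

In this paper, we show that in this setting the specialization theorem
has a converse: a special fiber can only owe its log rationality to its
boundary.

Consider a family of $n$-dimensional Calabi--Yau pairs $\sX\to B$ over an
irreducible base, smooth along its boundary~$\sD$. Let $o\in B$ be a
point whose fiber $X_o$ is rationally connected and smooth or, more
generally, $\Q$-factorial and terminal. We make one of two assumptions:
\begin{enumerate}
\item[(A)] The boundary is constant: $\sD\simeq D_o\times B$ over~$B$.
\item[(B)] One has $n=3$, the divisor $\sD$ has relative strict normal
crossings, $D_o$ is smooth or has a triple point, and every line bundle
on~$D_o$ extends to~$\sD$ over an étale neighborhood of~$o$.
\end{enumerate}
Assumption~(A) leaves much room for $X_o$ to move. For a smooth pair with
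boundary~$D$, the corresponding first order deformations are given by
\[ H^1(X,T_X(-D))\simeq H^1(X,\Omega^{n-1}_X). \]
For example, the divisor $\{s=0\}$ is the same on all the hypersurfaces
$\{F+sG=0\}$.

In theorems~\ref{theo.A} and~\ref{theo.B}, we prove that under either
assumption \emph{every volume preserving birational map from~$X_o$ to a
Calabi--Yau pair with rational singularities deforms along every curve
through~$o$}. No positivity of $-K_{X_o}$ is required. Together with
specialization, this gives our main result, theorem~\ref{theo.main}:
\[ (X_o,\omega_o)\text{ is log rational}
 \quad\Longrightarrow\quad
 (X_b,\omega_b)\text{ is log rational for all }b\in B. \]
In particular, the phenomenon found by Hassett, Pirutka and Tschinkel has
no logarithmic counterpart with constant boundary, in any dimension. For
log smooth families of threefolds, it follows that the log rational fibers
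are parametrized by a union of Noether--Lefschetz loci of the family of
surfaces~$\sD$ (corollary~\ref{coro.NL}). We do not obtain such a
description for a varying boundary when $n\geq4$.

Section~\ref{sec.appl} contains two applications. The first one runs the
specialization method of \citet{Voisin} backwards: the irrationality of a
smoothing obstructs the log rationality of a singular fiber. A one-nodal
cubic threefold with two suitable hyperplane sections is thus rational and
maximal, but not log rational, contrary to
\citet[conjecture~1.4]{Ducat}. The second one concerns Gizatullin's
problem, studied by \citet*{ACM} and \citet*{APZ}: if an automorphism of a
smooth quartic surface comes from a Cremona transformation, so do all its
small deformations that preserve the Picard lattice.

The proof has three steps. In section~\ref{sec.pairs}, we factor a volume
preserving map as a blowing-up, a sequence of flips, and a contraction,
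where the flips avoid the center of every divisor along which $\omega$
does not vanish. A flip in a family may in general create new divisors in
the special fiber; in section~\ref{sec.def}, we see that these particular
flips cannot. It then remains to deform the blowing-up, whose centers are
arbitrary subvarieties of the boundary. Under~(A), we use the fact that
vector fields vanishing on the boundary correspond to \emph{regular}
$(n-1)$-forms, hence are tangent to the exceptional divisors. Under~(B),
we move the centers so that the Picard group of the boundary stays
constant.

The closest earlier results concern pairs of \emph{cluster type}, those
log rational pairs for which the map to the toric model extracts only
poles of~$\omega$. \citet{JM} proved that being of cluster type is a
constructible property of $\Q$-factorial terminal Fano varieties.
\citet{MO} proved that it is constant in equisingular families of pairs on
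terminal Fano threefolds with constant class group. The divisors that we
need to extract do not occur there. The factorization of
section~\ref{sec.pairs} refines those of \citet{CK} and \citet{KX}, and
section~\ref{sec.def} follows the use of the minimal model program in
families by \citet{KM92} and \citet{dFH}. Maximal pairs without toric
model were first constructed by \citet{Kaloghiros}, on irrational
threefolds.

\section{Calabi--Yau pairs}\label{sec.pairs}

\subsection{Conventions}
We work over~$\C$ and use the terminology of \citet{KM}. A
\emph{Calabi--Yau pair} $(X,\omega)$ consists of a normal projective
variety~$X$ of dimension~$n$ and of a rational $n$-form~$\omega$ without
zeros on~$X$, such that $\ord_E(\omega)\geq-1$ for every divisor~$E$
over~$X$. Its boundary is $D_X=-\dv(\omega)$. One has $K_X+D_X\sim0$, and
$\ord_E(\omega)$ is the discrepancy of~$E$ with respect to $(X,D_X)$. The
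pair is \emph{maximal} if the polar divisor of~$\omega$ on a log
resolution has a stratum of dimension zero.

A birational map $\phi\colon X\dashrightarrow X'$ of Calabi--Yau pairs is
\emph{volume preserving} if it pulls back the form of~$X'$ to that of~$X$.
We then identify the function fields and write $\omega$ for both forms.

\begin{defi}
An open subset of~$X$ is \emph{$\omega$-dense} if it meets the center of
every divisor~$E$ over~$X$ such that $\ord_E(\omega)\leq0$.
\end{defi}

Such a subset meets all log canonical centers, and its complement has
codimension at least~$2$. If a volume preserving map identifies it with an
open subset of another pair, then it is $\omega$-dense in that pair too.

\begin{lemm}\label{lemm.model}
Let $(X,\omega)$ be a Calabi--Yau pair and let $W\to X$ be a projective
resolution on which the divisor of~$\omega$ has strict normal crossings.
Let $W^\circ\subset W$ be the complement of the zeros of~$\omega$. There
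exists a $\Q$-factorial dlt Calabi--Yau pair $(Y,\omega)$, with a
birational morphism $Y\to X$, that contains $W^\circ$ as an $\omega$-dense
open subset.
\end{lemm}
\begin{proof}
Write $\dv_W(\omega)=Z-D_W$, where $Z$ and $D_W$ are effective without
common components. Then $K_W+D_W\sim Z$, and $Z$ is exceptional over~$X$.
By \citet[theorem~3.4]{Birkar}, the $(K_W+D_W)$-minimal model program
over~$X$, with scaling of an ample divisor, ends with a $\Q$-factorial dlt
model~$Y$ on which $Z$ has been contracted. At each step, the contracted
curves are negative on the transform of~$Z$, hence lie in it. Therefore
$W^\circ$ is an open subset of~$Y$.

The pair $(W,D_W+Z_{\mathrm{red}})$ is log canonical. If the center
of~$E$ on~$W$ lies in~$Z$, we thus have
\[ \ord_E(\omega)\geq-1+\ord_E(Z_{\mathrm{red}})+\ord_E(Z)\geq1 . \]
Hence $W^\circ$ is $\omega$-dense.
\end{proof}

\begin{lemm}\label{lemm.flips}
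Let $(Y,\omega)$ and $(Y',\omega)$ be $\Q$-factorial dlt Calabi--Yau pairs
with a common $\omega$-dense open subset~$Y^\circ$. Then
$Y\dashrightarrow Y'$ is a composition of extremal flips of klt pairs,
each of which is an isomorphism along~$Y^\circ$. The intermediate
Calabi--Yau pairs are $\Q$-factorial and dlt.
\end{lemm}
\begin{proof}
Choose an ample divisor $A'$ on~$Y'$ such that $A'+D_{Y'}$ is ample, and a
general effective $\Q$-divisor $G'\sim_\Q A'+D_{Y'}$. Let $A$ and $G$ be
their transforms on~$Y$. The log canonical centers of $(Y,D_Y)$
meet~$Y^\circ$, so $G$ contains none of them. For small $\epsilon>0$, the
divisor $\Delta=(1-\epsilon)D_Y+\epsilon G$ is big, the pair $(Y,\Delta)$
is klt, and $K_Y+\Delta\sim_\Q\epsilon A$.

By \citet[corollary~1.4.2]{BCHM}, the $(K_Y+\Delta)$-minimal model program
with scaling terminates. The contracted curves lie in the stable base
locus of~$A$, which is disjoint from~$Y^\circ$. So every step is a flip
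that leaves $Y^\circ$ untouched. On the last model $A$ is semiample, and
it defines a small morphism to~$Y'$. This is an isomorphism, because $Y'$
is $\Q$-factorial. Finally, being dlt is a condition at the generic points
of the log canonical centers, and these points belong to~$Y^\circ$.
\end{proof}

\section{Deformations}\label{sec.def}

\subsection{Definitions}
In this section and the next two, $B$ is a smooth affine curve with a
point~$o$ and a coordinate~$t$ such that $\dv(t)=o$. We freely replace $B$
by an étale neighborhood of~$o$.

A \emph{deformation} of a Calabi--Yau pair $(Y,\omega)$ is a normal
variety~$\sY$, flat and projective over~$B$ with scheme-theoretic
fiber~$Y$ over~$o$, together with a rational relative $n$-form that has no
zeros and restricts to~$\omega$ on~$Y$. We denote this form by~$\omega$
again, and its polar divisor by~$\sD_\sY$. We may assume that all
components of $\sD_\sY$ dominate~$B$. The deformation is \emph{split} if
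each of them has an irreducible fiber over~$o$.

A volume preserving map $\psi\colon Y\dashrightarrow Y'$ \emph{deforms
along~$\sY$} if it is the restriction of a birational $B$-map
$\Psi\colon\sY\dashrightarrow\sY'$ to a deformation of~$Y'$ which
preserves the relative forms. We require $\Psi$ to be an isomorphism
around the generic point of~$Y$, and around that of every prime divisor
of~$Y$ which $\psi$ does not contract.

Recall that if $H^2(Y,\sO_Y)=0$, then $\Pic_{\sY/B}$ is smooth over~$o$,
so that every line bundle on~$Y$ extends to~$\sY$. This vanishing is a
birational invariant of projective varieties with rational singularities,
and it holds for the rationally connected ones.

\begin{lemm}\label{lemm.contraction}
Let $\pi_o\colon Y\to Z$ be a volume preserving morphism, where $Y$ and
$Z$ have rational singularities and $H^2(Y,\sO_Y)=0$. For every
deformation $\sY$ of~$Y$, it extends to a birational morphism
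$\pi\colon\sY\to\sZ$ to a deformation of~$Z$, which is an isomorphism
around the points where $\pi_o$ is one. If $\sY$ is split, so is~$\sZ$.
\end{lemm}
\begin{proof}
Let $L$ be a very ample line bundle on~$Z$ with $H^1(Z,L^m)=0$ for all
$m>0$, and extend $\pi_o^*L$ to a line bundle $\sL$ on~$\sY$. Since
$R\pi_{o*}\sO_Y=\sO_Z$, we have $H^1(Y,\pi_o^*L^m)=0$. Therefore
\[ H^0(\sY,\sL^m)/t\,H^0(\sY,\sL^m)=H^0(Z,L^m) \]
for all $m\geq0$, and $\sL$ is globally generated after shrinking~$B$. The
normal variety $\sZ=\Proj\bigoplus_m H^0(\sY,\sL^m)$ has fiber~$Z$
over~$o$, and $\pi\colon\sY\to\sZ$ has connected fibers. By Zariski's main
theorem, $\pi$ is an isomorphism wherever it is quasi-finite. The divisor
of $\omega$ on~$\sZ$ is $-\pi_*\sD_\sY$, which gives the other assertions.
\end{proof}

\begin{prop}\label{prop.flip}
Let $Y\dashrightarrow Y_1$ be one of the flips of lemma~\ref{lemm.flips},
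and assume that $H^2(Y,\sO_Y)=0$. Then it deforms along every deformation
$\sY$ of~$Y$, by a map which is an isomorphism around~$Y^\circ$. If $\sY$
is split, so is the resulting deformation of~$Y_1$.
\end{prop}
\begin{proof}
Let $Y\to Z$ be the flipping contraction. The variety $Z$ has rational
singularities, so lemma~\ref{lemm.contraction} extends the contraction to
$\pi\colon\sY\to\sZ$, an isomorphism around~$Y^\circ$. The exceptional
locus of~$\pi$ meets $Y$ in dimension at most $n-2$, so $\pi$ is small
after shrinking~$B$. Write $\sD=\sD_\sY$.

We first make $\pi$ a flipping contraction. Let $\sA$ be an ample line
bundle on~$\sY$. At the generic points of~$Y$ and of the log canonical
centers of $(Y,D_Y)$, the variety $\sY$ is smooth and $\pi$ is an
isomorphism. If $\sM$ is sufficiently ample on~$\sZ$, the sheaf
$\sO_\sY(\sD)\otimes\sA^{-1}\otimes\pi^*\sM$ thus has a section vanishing
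at none of these points. Let $M$ be its divisor, and set
\[ \Theta=M-\sD,\qquad
 \Delta=\sD+\epsilon\Theta=(1-\epsilon)\sD+\epsilon M. \]
The divisor $\Theta$ is Cartier, $-\Theta$ is $\pi$-ample, and
$K_\sY+\Delta\sim_\Q\epsilon\Theta$.

Along every log canonical place of $(Y,D_Y)$, the order of $\Theta|_Y$
equals that of $-D_Y$, hence is negative. So $(Y,\Delta|_Y)$ is klt for
small $\epsilon>0$. By inversion of adjunction \citep[theorem~5.50]{KM},
the pair $(\sY,\Delta+Y)$ is plt after shrinking~$B$. Its flip
$\sY^+\to\sZ$ exists by \citet[theorem~1.2]{BCHM}, applied to the klt pair
$(\sY,\Delta)$; note that $Y=\dv(t)$ is principal. The flipped pair is
plt, so the transform $Y^+$ of~$Y$ is normal
\citep[proposition~5.51]{KM}. Since $\sY^+\to\sZ$ is small, $Y^+$ is the
scheme-theoretic fiber over~$o$, and $\omega$ has no zeros on~$\sY^+$.

We claim that $Y^+=Y_1$. Let $F$ be a prime divisor of~$Y^+$. The morphism
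$\sY^+\to B$ is smooth at its generic point, and $\omega$ has no zeros
on~$\sY^+$. Hence $\ord_F(\omega|_{Y^+})\leq0$. As $Y^\circ$ is
$\omega$-dense, $F$ meets~$Y^\circ$. Consequently, $Y^+\to Z$ is small.
The transform of $\Theta$ on~$\sY^+$ is ample over~$\sZ$, and its
restriction to~$Y^+$ is the transform of $\Theta|_Y$, because the two
agree on~$Y^\circ$. Since $Y\to Z$ is extremal and $-\Theta|_Y$ is ample
over~$Z$, these properties characterize~$Y_1$.

Finally, the fiber over~$o$ of a component of $\sD_{\sY^+}$ is a divisor
in~$Y^+$, so it is determined by its trace on~$Y^\circ$. This proves the
last assertion.
\end{proof}

\begin{coro}\label{coro.criterion}
Let $(Y,\omega)$ be a $\Q$-factorial dlt Calabi--Yau pair with
$H^2(Y,\sO_Y)=0$, and let $\psi\colon Y\dashrightarrow X'$ be a volume
preserving map to a Calabi--Yau pair with rational singularities. Assume
that, on some $\omega$-dense open subset~$Y^\circ$, the pair $(Y,D_Y)$ has
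strict normal crossings and $\psi$ is a morphism. Then $\psi$ deforms
along every deformation $\sY$ of~$Y$. If $\sY$ is split, so is the
resulting deformation of~$X'$.
\end{coro}
\begin{proof}
Let $W\to Y$ be a log resolution of $(Y,D_Y)$ that resolves~$\psi$ and is
an isomorphism over~$Y^\circ$. Applied to $W\to X'$,
lemma~\ref{lemm.model} gives a model $Y'\to X'$ containing~$Y^\circ$. We
deform $Y\dashrightarrow Y'$ by lemma~\ref{lemm.flips} and
proposition~\ref{prop.flip}, and $Y'\to X'$ by
lemma~\ref{lemm.contraction}.
\end{proof}

\subsection{Families}\label{ss.families}
A \emph{family of Calabi--Yau pairs} over an arbitrary variety consists of
the following data:
\begin{itemize}
\item a flat projective morphism, with total space~$\sX$;
\item a relative effective Cartier divisor~$\sD$, along which the morphism
is smooth;
\item a relative $n$-form $\omega$ on the smooth locus of the morphism,
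with divisor~$-\sD$.
\end{itemize}
We require every fiber $(X_b,\omega_b)$ to be a Calabi--Yau pair. Over the
curve~$B$, a family is in particular a deformation of its fiber over~$o$.

In the next two sections, we write $X$ for this fiber and $D$ for its
boundary. We assume that \emph{$X$ is rationally connected, $\Q$-factorial
and terminal}, and we fix a volume preserving map
$\phi\colon X\dashrightarrow X'$ to a Calabi--Yau pair with rational
singularities.

\section{Families with constant boundary}

\subsection{Stable ideals}
Let $I_D$ be the ideal of~$D$; recall that $X$ is smooth along~$D$. We
call an ideal $\fa\subset\sO_X$ \emph{stable} if it contains a power
of~$I_D$ and if $\theta(\fa)\subset\fa$ for every local vector
field~$\theta$ vanishing on~$D$.

Let $u_1,\dots,u_n$ be étale coordinates on~$X$ and let $s$ be a local
equation of~$D$. If $\fa$ is stable, then
\begin{equation}\label{eq.stable}
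 s^{|\gamma|}\partial^\gamma f\in\fa
 \qquad\text{for all $f\in\fa$ and $\gamma\in\mathbf N^n$.}
\end{equation}
This follows by induction on $k=|\gamma|$ from the identity
\[ s^{k+1}\partial_i\partial^\gamma f
 =s\,\partial_i(s^k\partial^\gamma f)-k(\partial_is)\,s^k\partial^\gamma f. \]

\begin{lemm}\label{lemm.tangent}
Let $E$ be an exceptional divisor over~$X$ such that
$\ord_E(\omega)\leq0$. For every~$m$, the ideal
$\{f\in\sO_X\,;\,\ord_E(f)\geq m\}$ is stable.
\end{lemm}
\begin{proof}
Since $X$ is terminal, the center of~$E$ lies in~$D$, so the ideal contains
a power of~$I_D$.

Let $\theta$ be a vector field vanishing on~$D$, defined near a point of
this center. The contraction $\eta=\iota_\theta\omega$ is a regular
$(n-1)$-form. On a model containing~$E$, choose étale coordinates
$e,y_2,\dots,y_n$ at its generic point, with $E=\{e=0\}$. Up to a unit,
\[ \omega=e^{-\delta}\,\mathrm de\wedge\mathrm dy_2\wedge\dots\wedge
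 \mathrm dy_n,\qquad\delta\in\{0,1\}. \]
The pull-back of $\eta$ is regular, so $\theta(e)$ and the $\theta(y_j)$
are regular and divisible by~$e^\delta$.

If $\delta=0$, the restriction of $\eta$ to~$E$ is
$\theta(e)|_E\,\mathrm dy_2\wedge\dots\wedge\mathrm dy_n$, up to a unit.
It vanishes, because it is pulled back from the center of~$E$, which has
dimension at most $n-2$. In both cases, $\theta$ preserves the local ring
of~$E$ and its maximal ideal. Hence $\ord_E(\theta f)\geq\ord_E(f)$ for
all~$f$.
\end{proof}

\begin{lemm}\label{lemm.ideal}
Assume that $\sD\simeq D\times B$, and let $\fa$ be a stable ideal. There
exists an ideal $\tilde\fa\subset\sO_\sX$, trivial away from~$\sD$, with
the following property. For every $x\in D$, there is an isomorphism of
$\C[[t]]$-algebras
\[ \widehat\sO_{X,x}[[t]]\simeq\widehat\sO_{\sX,x} \]
which is the identity modulo~$t$, and under which $I_D$ generates the
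ideal of~$\sD$ and $\fa$ generates~$\tilde\fa$.
\end{lemm}
\begin{proof}
We may assume that the projection $\sD\to D$ is the identity over~$o$. Let
$\sI$ be the ideal of~$\sD$. Choose $N\geq2$ with $I_D^N\subset\fa$, and
set $\sD_N=V(\sI^N)$.

The projection $\sD\to D$ and the inclusion $X\cap\sD_N\to X$ agree on
$\sD\cap X=D$. They glue to a morphism from the union of these two
subschemes of~$\sD_N$, which is defined by a nilpotent ideal. Since $X$ is
smooth along~$D$, this morphism extends, locally on~$\sD_N$, to a morphism
\[ r\colon\sD_N\longrightarrow X. \]
The function $r^*s$ belongs to~$\sI$, and generates it at the points
of~$D$. We restrict $r$ to the open set where it does so. After
shrinking~$B$, such open sets cover~$\sD_N$.

Let $r$ and $r'$ be two of these local morphisms. They agree on~$\sD$, so
the functions $h_i=r'^*u_i-r^*u_i$ are multiples of~$r^*s$. For $f\in\fa$,
Taylor's formula and~\eqref{eq.stable} give
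\[ r'^*f=\sum_{|\gamma|<N}\frac{h^\gamma}{\gamma!}\,r^*(\partial^\gamma f)
 \in r^*\fa\cdot\sO_{\sD_N}. \]
By symmetry, $r^*\fa$ and $r'^*\fa$ generate the same ideal. These local
ideals therefore glue, and we let $\tilde\fa$ be the preimage in~$\sO_\sX$
of the result.

Given $x\in D$, lift the $r^*u_i$ to functions $\tilde u_i$ on~$\sX$
restricting to the $u_i$ on~$X$. The required isomorphism sends $u_i$
to~$\tilde u_i$.
\end{proof}

\begin{theo}\label{theo.A}
In the situation of~\S\ref{ss.families}, assume that
$\sD\simeq D\times B$. Then $\phi$ deforms along~$\sX$, with a split
deformation of~$X'$ as target.
\end{theo}
\begin{proof}
Let $W\to X$ be a log resolution of $(X,D)$ that resolves~$\phi$, and let
$p\colon Y\to X$ be given by lemma~\ref{lemm.model}. With
$Y^\circ=W^\circ$, the map $\phi\circ p$ satisfies the hypotheses of
corollary~\ref{coro.criterion}. It thus suffices to extend $p$ to a
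birational morphism $\sY\to\sX$, where $\sY$ is a split deformation
of~$Y$.

As $X$ is $\Q$-factorial, there is an effective exceptional Cartier
divisor $F$ on~$Y$ such that $-F$ is $p$-ample \citep[lemma~2.62]{KM}. So
$Y$ is the blow-up of $\fa=p_*\sO_Y(-mF)$ for large~$m$. The form $\omega$
does not vanish along the components of~$F$. By lemma~\ref{lemm.tangent},
the ideal $\fa$ is a finite intersection of stable ideals, hence is
stable.

Let $\sY$ be the blow-up of the ideal $\tilde\fa$ of
lemma~\ref{lemm.ideal}. For $x\in D$, its base change to
$\widehat\sO_{\sX,x}$ is
\[ Y\times_X\Spec\widehat\sO_{X,x}[[t]]. \]
After shrinking~$B$, the variety $\sY$ is therefore normal and flat, with
fiber~$Y$. The divisor of~$\omega$ on~$\sY$ is $K_{\sY/\sX}$ minus the
pull-back of~$\sD$. On the scheme above, it coincides with the pull-back
of $K_{Y/X}-p^*D=-D_Y$. Hence $\sY$ is a deformation of~$Y$.

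Normalization commutes with the regular base changes just used. The fiber
over~$o$ of the normalization of~$\sD_\sY$ is thus the normalization
of~$D_Y$, whose connected components are irreducible. These connected
components lift over an étale neighborhood of~$o$, and then $\sY$ is split.
\end{proof}

\section{Threefolds with varying boundary}

\subsection{The boundary}\label{ss.boundary}
In this section, we assume~(B). From the exact sequence
\[ 0\to\sO_X(K_X)\to\sO_X\to\sO_D\to0 \]
and Serre duality, the surface $D$ is connected and $H^1(D,\sO_D)=0$. Its
dualizing sheaf is trivial. If $D$ is smooth, it is a K3 surface. If it
has a triple point, then its components are rational, each double curve is
a~$\P^1$ through exactly two triple points, and the dual complex is a
$2$-sphere \citep{KX}. We may assume that each stratum of~$D$ is the fiber
of a stratum of~$\sD$.

\begin{lemm}\label{lemm.points}
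Let $\beta\colon\tilde X\to X$ be the blowing-up of a double curve, of a
triple point, or of any other point of a double curve. Then
$(\tilde X,\omega)$ is a Calabi--Yau pair, and $\beta$ extends to a
blowing-up $\tilde\sX\to\sX$ such that $\tilde\sX$ is a family
satisfying~{\rm(B)}.
\end{lemm}
\begin{proof}
Let $E$ be the exceptional divisor. Its order $\ord_E(\omega)$ is $-1$ in
the first two cases and $0$ in the third, and the new boundary $\tilde D$
has strict normal crossings. The same holds in a family. Only the
extension of line bundles needs a proof.

The exact sequence of~\S\ref{ss.boundary} gives
$R\beta_*\sO_{\tilde D}=\sO_D$. By the exponential sequence, a line bundle
on~$\tilde D$ whose first Chern class vanishes on the fibers of~$\beta$ is
then pulled back from~$D$. In the first two cases, the nontrivial fibers
are the lines of the ruled surface~$E$, or the plane~$E$. So
$\Pic(\tilde D)$ is generated by $\Pic(D)$ and $\sO(E)$, and it suffices
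to blow up the corresponding stratum of~$\sD$.

Let now the center be a point~$p_0$, not a triple point, of a double curve
$\Gamma\subset D_1\cap D_2$. Identify the corresponding stratum of~$\sD$
with $\P^1\times B$ by a coordinate~$x$ for which the triple points are
$0$ and~$\infty$. We will blow up a section $x=p$, where $p(o)=p_0$.

The fiber of $\tilde D\to D$ over~$p_0$ consists of two lines
$e_1\subset\tilde D_1$ and $e_2\subset\tilde D_2$, and $\sO(E)$ has
degree~$-1$ on both. The kernel of $L\mapsto L\cdot e_1-L\cdot e_2$ is
thus generated by $\Pic(D)$ and $\sO(E)$, and its elements extend for any
choice of~$p$. Let $k\Z$ be the image of this homomorphism; we may assume
that $k>0$. It remains to extend a single line bundle~$L$ with
$L\cdot e_1=k$ and $L\cdot e_2=0$.

Write $L|_{\tilde D_1}=\beta^*M_1(-ke_1)$, and
$L|_{\tilde D_i}=\beta^*M_i$ for $i\neq1$. The surfaces $D_i$ are rational,
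so the $M_i$ extend to line bundles~$\sM_i$. The gluing isomorphisms
of~$L$ extend along the double curves other than~$\Gamma$, since these
are rational. Along~$\Gamma$, we extend the gluing to an isomorphism
$\sigma\colon\sM_1(-kp_0)\to\sM_2$ on $\P^1\times B$, and we use
\[ \Bigl(\frac{x-p_0}{x-p}\Bigr)^{k}\sigma\colon
 \sM_1(-kp)\longrightarrow\sM_2 . \]
These data define a line bundle on~$\tilde\sD$ provided they satisfy the
cocycle condition at the triple points.

Let $G$ be the multiplicative group of functions with value~$1$ at~$o$ in
the henselization of $\sO_{B,o}$. The failure of the cocycle condition is
a $2$-cochain on the dual complex, with values in~$G$. Multiplying the
gluing isomorphisms by elements of~$G$ changes it by an arbitrary
coboundary. The factor in front of~$\sigma$ equals $1$ at $x=\infty$ and
$(p_0/p)^k$ at $x=0$. The class of the cochain in $H^2(S^2,G)\simeq G$ is
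therefore $u\,(p_0/p)^{\pm k}$, with $u$ independent of~$p$. Since $G$ is
divisible, we can choose $p$ so that this class is trivial.
\end{proof}

\begin{lemm}\label{lemm.curves}
Let $C\subset D$ be an integral curve disjoint from the double curves, and
let $\tilde X\to X$ be its blowing-up.
\begin{enumerate}
\item The Calabi--Yau pair $(\tilde X,\omega)$ is $\Q$-factorial, terminal,
and smooth along its boundary, which maps isomorphically to~$D$.
\item The curve $C$ extends to a relative Cartier divisor
$\sC\subset\sD$. The blow-up of~$\sX$ along~$\sC$ is a family
satisfying~{\rm(B)}, with fiber~$\tilde X$.
\end{enumerate}
\end{lemm}
\begin{proof}
In local analytic coordinates, $D=\{z=0\}$ and $C=\{z=g(x,y)=0\}$, with
$g$ reduced. The blow-up has two charts. The chart $z=z'g$ is smooth and
contains the strict transform $\{z'=0\}$ of~$D$; there, $\omega$ is a unit
times $\mathrm dx\wedge\mathrm dy\wedge\mathrm dz'/z'$. The chart $g=zw$
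has isolated compound $A$ singularities, which are terminal. The
exceptional divisor is irreducible and Cartier, so $\tilde X$ is
$\Q$-factorial. This proves~(1).

Since $H^0(C,\sO_C)=\C$ and $H^1(D,\sO_D)=0$, the group $H^1(D,\sO_D(-C))$
vanishes, and so does its dual $H^1(D,\sO_D(C))$. The line bundle
$\sO_D(C)$ extends to~$\sD$ by assumption, hence so does its section
defining~$C$. The same two charts describe the blow-up of~$\sC$, and its
boundary is again~$\sD$.
\end{proof}

\begin{theo}\label{theo.B}
In the situation of~\S\ref{ss.families}, assume~{\rm(B)}. Then $\phi$
deforms along~$\sX$, with a split deformation of~$X'$ as target.
\end{theo}
\begin{proof}
Let $\fb$ be the base ideal, near~$D$, of a linear system without fixed
components defining~$\phi$. We perform three series of blowing-ups. At
each step, we replace $\fb$ by the base ideal of the transformed system.

First, by \citet{Kollar}, a sequence of blowing-ups of strata ensures that
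$V(\fb)$ contains no stratum of the boundary.

Next, as long as $V(\fb)$ meets a double curve~$\Gamma$, we blow up a point
of the intersection. This lowers the length of $\sO_\Gamma/\fb\sO_\Gamma$
by the multiplicity of $\fb$ at that point. After finitely many steps,
$V(\fb)$ is disjoint from the double curves.

Finally, as long as $V(\fb)$ contains a curve $C$ of the boundary, we blow
up~$C$. The boundary is unchanged, and the order of vanishing along~$C$ of
the restriction of~$\fb$ decreases.

We reach a $\Q$-factorial terminal variety~$Y$, smooth along~$D_Y$, such
that $V(\fb)\cap D_Y$ consists of finitely many smooth points of~$D_Y$.
Let $\Sigma$ be the union of the singular locus of~$Y$ and of the
indeterminacy locus of $Y\dashrightarrow X'$. Consider a divisor~$E$
centered in~$\Sigma$. If its center is not contained in~$D_Y$, then
$\ord_E(\omega)>0$ because $Y$ is terminal. Otherwise, its center is a
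point of a smooth surface in a smooth threefold, and again
$\ord_E(\omega)>0$. Hence $Y\setminus\Sigma$ is $\omega$-dense.

By lemmas~\ref{lemm.points} and~\ref{lemm.curves}, the morphism $Y\to X$
extends to $\sY\to\sX$, where $\sY$ is a family satisfying~(B). It is
split, because its boundary has relative strict normal crossings. We
conclude by corollary~\ref{coro.criterion}.
\end{proof}

\section{Deformation invariance}

We first recall how log rationality specializes. This is a case of the
specialization theorem of \citet{CKT}. We include a direct proof, which
allows singular fibers.

\begin{prop}\label{prop.spec}
If a family of Calabi--Yau pairs over a smooth connected curve~$B$ has
uncountably many log rational fibers, then all its fibers are log rational.
\end{prop}
\begin{proof}
The family is defined over a countable field. All but countably many
fibers are therefore identified with the geometric generic fiber by an
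isomorphism of the ground fields. After a finite base change, we may thus
assume that
\[ \C(\sX)=\C(B)(x_1,\dots,x_n),\qquad\omega=c\,\tau, \]
where $c\in\C(B)^\times$ and $\tau=\dlog x_1\wedge\dots\wedge\dlog x_n$.

Let $t$ be a local parameter at $b\in B$, and let $v$ be the valuation
of~$X_b$. By inversion of adjunction \citep{Kawakita}, the pair
$(\sX,\sD+X_b)$ is log canonical near~$X_b$. The minimal order of
$\omega\wedge\dlog t$ along the divisors over~$b$ is therefore~$-1$, and
it is attained at~$v$. The minimal order of $\tau\wedge\dlog t$ is $-1$ as
well. Hence $c$ is a unit at~$b$, and $v$ is a pole of
$\tau\wedge\dlog t$.

It follows that $v$ is a monomial valuation in $x_1,\dots,x_n,t$. As
$v(t)=1$, we may replace $x_i$ by $t^{-v(x_i)}x_i$, which does not change
the relative form~$\tau$. Then $v$ is the Gauss valuation. So
$\C(X_b)=\C(x_1,\dots,x_n)$ and $\omega_b=c(b)\tau$.
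\end{proof}

\begin{theo}\label{theo.main}
Let $\sX\to B$ be a family of Calabi--Yau pairs over an irreducible
variety, satisfying {\rm(A)} or~{\rm(B)} at a point~$o$. Assume that $X_o$
is rationally connected, $\Q$-factorial and terminal.
\begin{enumerate}
\item If $X_o$ admits a volume preserving map to a Calabi--Yau pair with
underlying variety~$\P^n$, then every smooth fiber is rational.
\item If $(X_o,\omega_o)$ is log rational, then every fiber is log
rational.
\end{enumerate}
\end{theo}
\begin{proof}
Any point of~$B$ is joined to~$o$ by an irreducible curve, and both
assumptions are stable under base change. We may thus assume that $B$ is a
smooth curve. Over an étale neighborhood of~$o$, theorem~\ref{theo.A}
or~\ref{theo.B} gives a volume preserving map from~$\sX$ to a split
deformation~$\sX'$ of~$\P^n$. It induces birational maps on the nearby
fibers. The line bundle $\sO(1)$ and its sections extend, so $\sX'$ is a
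trivial $\P^n$-bundle. Assertion~(1) now follows from the specialization
of rationality \citep{KT}.

In~(2), the boundary of the special fiber of~$\sX'$ is the reduced sum of
the coordinate hyperplanes. Since $\sX'$ is split, every component of its
boundary has degree~$1$. The nearby boundaries are therefore unions of
$n+1$ hyperplanes in general position, and the nearby fibers are log
rational. We conclude by proposition~\ref{prop.spec}.
\end{proof}

By a \emph{Noether--Lefschetz locus} of $\sD\to B$, we mean the closure of
the image in~$B$ of an irreducible component of a fiber power of
$\Pic_{\sD/B}$.

\begin{coro}\label{coro.NL}
Let $\sX\to B$ be a smooth family of three-dimensional Calabi--Yau pairs
whose boundary~$\sD$ has relative strict normal crossings. The set of
points of~$B$ with log rational fiber is a union of Noether--Lefschetz
loci of $\sD\to B$.
\end{coro}
\begin{proof}
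Let $o$ be such a point. Then $X_o$ is rational and $D_o$ has a triple
point. Since $H^1(D_o,\sO)=0$, the group $\Pic(D_o)$ is finitely
generated. A list of generators defines a point of a fiber power of
$\Pic_{\sD/B}$; let $N$ be an irreducible component through it. The
pull-back of the family to an irreducible étale neighborhood of this point
in~$N$ satisfies~(B). By theorem~\ref{theo.main}, the fibers over a dense
open subset of the closure of the image of~$N$ are log rational. By
proposition~\ref{prop.spec}, so are all fibers over this closure, which
contains~$o$.
\end{proof}

\section{Cubic threefolds and quartic surfaces}\label{sec.appl}

\begin{prop}\label{prop.cubic}
Let $(X,\omega)$ be a Calabi--Yau pair such that $X\subset\P^4$ is a
$\Q$-factorial terminal cubic, smooth along~$D_X$. There is no volume
preserving map from~$X$ to a Calabi--Yau pair on~$\P^3$.
\end{prop}
\begin{proof}
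Write $X=\{F=0\}$ and $D_X=\{F=s=0\}$, where $s$ is a quadratic form. Let
$\ell$ be a linear form that vanishes at none of the finitely many
singular points of~$X$. Then $X$ is smooth along the base locus of the
pencil $X_t=\{F+ts\ell=0\}$, so a general member of this pencil is smooth.
Near $t=0$, we obtain a family of Calabi--Yau pairs with constant
boundary~$D_X$. If the map existed, its smooth fibers would be rational by
theorem~\ref{theo.main}, contradicting \citet{CG}.
\end{proof}

\begin{exem}
Let $f(x_2,x_3,x_4)$ define an irreducible cubic curve in the plane
$x_0=x_1=0$, with a node~$q$. Let $X$ be general among the cubics
\[ f+x_0Q_0+x_1Q_1=0 \]
which are singular at $(1:1:0:0:0)$. This point is its only singularity,
and it is an ordinary double point. So $X$ is rational and terminal, and
it is factorial by \citet{Cheltsov}.

The divisor $D=\{x_0x_1=0\}$ avoids the singular point. It consists of two
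smooth cubic surfaces which are transversal except at~$q$. At this point,
its equation is $z(z-uv)=0$ in suitable analytic coordinates on~$X$. Thus
$(X,D)$ is log canonical and maximal. By proposition~\ref{prop.cubic}, it
is not log rational, although $X$ is rational.
\end{exem}

\begin{rema}
The $\Q$-factoriality of~$X_o$ cannot be dropped in
theorem~\ref{theo.main}. Let $Q_1,Q_2\subset\P^3$ be smooth quadrics
meeting along an irreducible nodal curve. The pair $(\P^3,Q_1+Q_2)$ is
maximal, hence log rational by \citet[theorem~1.2]{Ducat}. The quadrics
through five general points of the curve define a volume preserving map
onto the Segre cubic, which is terminal. The image of $Q_1+Q_2$ avoids its
ten nodes. The pencil used above then has a constant boundary, a log
rational special fiber, and irrational general fibers.
\end{rema}

\begin{prop}
Let $\sS\subset\P^3\times B$ be a family of smooth quartic surfaces over a
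smooth curve, and let $g$ be an automorphism of~$\sS$ over~$B$. Assume
that every line bundle on~$S_o$ extends over an étale neighborhood of~$o$.
If $g_o$ is induced by a Cremona transformation, then so is $g_b$ for all
$b$ in a Zariski neighborhood of~$o$.
\end{prop}
\begin{proof}
Let $\phi$ induce~$g_o$, and let $\omega$ be a form on~$\P^3$ with
divisor~$-S_o$. The only divisor over~$\P^3$ along which $\omega$ has a
pole is~$S_o$, so $\phi^*\omega$ is proportional to~$\omega$. By
theorem~\ref{theo.B}, after an étale base change, $\phi$ extends to a
birational self-map $\Phi$ of $\P^3\times B$. It sends $\sS$ to a
family~$\sS'$ of smooth quartics. The induced map
$h\colon\sS\dashrightarrow\sS'$ is an isomorphism on the general fiber and
at the generic point of~$S_o$, where it restricts to~$g_o$.

Let $\sM$ be the transform on~$\sS$ of $\sO_{\sS'}(1)$. It is ample on the
general fiber. Every curve of~$S_o$ deforms by lemma~\ref{lemm.curves}, so
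$\sM$ is ample on~$S_o$ by Nakai's criterion. Near~$o$, the map $h$ is thus
small and respects ample line bundles, hence is an isomorphism. The line
bundles $\sM$ and $g^*\sO(1)$ then agree on~$S_o$, and also on the nearby
fibers, because $H^1(S_o,\sO)=0$. Consequently, $h_b\circ g_b^{-1}$ is the
restriction of a linear automorphism $\lambda_b$ of~$\P^3$, and
$\lambda_b^{-1}\circ\Phi_b$ induces~$g_b$.
\end{proof}

\end{document}
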